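# Equivalence of categories of bivariant K-theory for C\*-algebras over finite spaces via tilting complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be finite $T_0$-spaces with derived equivalent integral incidence algebras. We prove that $\mathfrak{KK}(X)_{\mathrm{loc}}\simeq\mathfrak{KK}(Y)_{\mathrm{loc}}$ and $\mathfrak E(X)\simeq\mathfrak E(Y)$, compatibly with the bootstrap categories, provided that a single diagram lifts to connective K-theory. This condition holds for Hashimoto's reflections, and it holds for every derived equivalence if $H^4(X;\mathbb Z),H^6(X;\mathbb Z),\dots$ are torsion-free. We also prove a converse, which determines all spaces having the bootstrap category of a given tree. Finally, we obtain an analogue of Gabriel's theorem: for connected $X$, the bootstrap category is classified by a finite K-theoretic invariant exactly when $X$ is derived equivalent to a Dynkin diagram of type ADE.

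## 1. Introduction

Stable Kirchberg algebras in the bootstrap class are classified in two steps. The universal coefficient theorem (UCT) turns an isomorphism of K-groups into a KK-equivalence, and the Kirchberg–Phillips theorem turns this into an isomorphism. For algebras with a finite primitive ideal space $X$, the second step remains available in ideal-related KK-theory, by work of Kirchberg; see [Ga]. The first step depends on $X$.

Meyer and Nest [MN12] proved a UCT for filtrated K-theory over totally ordered spaces. They also showed that it fails for a four-point space, where one additional K-group repairs it. Bentmann and Köhler [BK] showed that filtrated K-theory works for a connected space precisely when its Hasse diagram has type A. Bentmann and Meyer [BM] treated all unique path spaces by using a secondary obstruction class.

It is therefore useful to know when two spaces pose the same classification problem. Let $\mathcal B(X)\subset\mathfrak{KK}(X)_{\mathrm{loc}}$ and $\mathcal B_{\mathrm E}(X)\subset\mathfrak E(X)$ be the categories of [MN09] and [DM]. Hashimoto [Has, Theorems A and B] proved that all four are unchanged by a reflection $W^{\mathsf c}\leftrightarrow W^{\mathsf o}$ of the space. In particular, they do not depend on the orientation of a tree.

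Another approach uses diagrams. Bentmann [Be14] embedded $\mathcal B_{\mathrm E}(X)$ into diagrams of $KU$-modules and proposed applying Morita theory. Bunke [Bu26, Theorem 4.18] identified an $\infty$-categorical version of $\mathfrak E(X)$ with a category of cosheaves. Equivalences of diagram categories with arbitrary stable coefficients are known for generalized reflections [GS, DJW] and for symmetries of quivers without relations [Sa].

We start instead from an arbitrary derived equivalence of the incidence algebras $\mathbb ZX$ and $\mathbb ZY$. Write $\underline{\mathbb Z}$ for the constant diagram and $ku$ for connective K-theory.

**Theorem A** (Theorem 3.3). *Let $\Phi\colon D^b(\mathbb ZY)\to D^b(\mathbb ZX)$ be an equivalence given by a two-sided tilting complex. Suppose that*

- *(a) $H^{2m}(X;\mathbb Z)$ is torsion-free for every $m\ge2$; or, more generally,*
- *(b) $\Phi(\underline{\mathbb Z})$ is the base change of a diagram of perfect $ku$-modules.*

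*Then there are equivalences of triangulated categories*
$$\mathfrak{KK}(X)_{\mathrm{loc}}\simeq\mathfrak{KK}(Y)_{\mathrm{loc}},\qquad \mathfrak E(X)\simeq\mathfrak E(Y),$$
*which restrict to $\mathcal B(X)\simeq\mathcal B(Y)$ and $\mathcal B_{\mathrm E}(X)\simeq\mathcal B_{\mathrm E}(Y)$.*

A two-sided tilting complex exists whenever the derived categories are equivalent. Condition (a) holds, for example, if $X$ is contractible or if its chains have at most four points. Every pair $W^{\mathsf c},W^{\mathsf o}$ satisfies (b), and Theorem A also covers pairs joined by no sequence of Hashimoto's reflections; see Examples 2.6 and 3.4. Unlike Hashimoto's functors, ours are constructed only at the level of bivariant K-theory.

The proof lifts the tilting complex along $ku\to\mathbb Z$, in the spirit of Rickard's lifting theorems [Ri]. The obstruction groups need not vanish, but we show that the obstructions are always torsion. Condition (b) is necessary and sufficient for a lift, and Proposition 3.5 shows that it can fail. We do not decide whether the categories in that example are equivalent in some other way.

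Our second result goes in the opposite direction.

**Theorem B** (Theorems 4.2 and 4.4). *If $\mathcal B(X)\simeq\mathcal B(Y)$ and $H^1(X;\mathbb Z)=0$, then $D^b(\mathbb QX)\simeq D^b(\mathbb QY)$. If $X$ is an oriented tree and $Y$ is arbitrary, then*
$$\mathcal B(X)\simeq\mathcal B(Y)\iff D^b(\mathbb QX)\simeq D^b(\mathbb QY)\iff D^b(\mathbb ZX)\simeq D^b(\mathbb ZY).$$
*Two oriented trees have equivalent bootstrap categories if and only if their underlying trees are isomorphic.*

Hashimoto leaves open the construction of an invariant satisfying the UCT in type ADE. We construct one and determine all spaces for which this is possible. Call $G\in\mathcal B(X)$ *finite* if $\mathrm K_*(G(U))$ is finitely generated for every open $U$. A *finite invariant* is a functor $F_G=\mathrm{KK}_*(X;G,-)$, with $G$ finite, taking values in $\mathbb Z/2$-graded modules over $\mathrm{KK}_*(X;G,G)$. Filtrated K-theory and its refinement in [MN12] are of this form. Put
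$$q_X(v)=\sum_{x\le y}v_xv_y\qquad(v\in\mathbb Z^X).$$

**Theorem C** (Theorem 5.6). *For connected $X$, the following are equivalent:*

1. *$q_X$ is positive definite;*
2. *$\mathcal B(X)\simeq\mathcal B(Q)$ for an orientation $Q$ of a Dynkin diagram of type ADE;*
3. *some finite invariant satisfies the UCT on $\mathcal B(X)$;*
4. *some finite invariant distinguishes all isomorphism classes in $\mathcal B(X)$.*

The invariant in (3) consists of one graded group for each positive root. Condition (1) fails for the four-point pseudocircle. Thus no finite invariant in the above sense classifies over that space, as Bentmann [Be10] expected.

Section 2 passes from C\*-algebras to diagrams. Sections 3, 4 and 5 prove Theorems A, B and C, respectively.

## 2. Bivariant K-theory and diagrams over finite spaces

In this section, we describe the categories of bivariant K-theory by diagrams, and functors between them by kernels.

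### 2.1. Notation for diagram categories

Let $U_x$ be the smallest open neighbourhood of $x\in X$. We regard $X$ as a category with one morphism $y\to x$ if $U_y\subset U_x$, and none otherwise. Sources are open points and sinks are closed points. The order complex $|X|$ has the same cohomology as $X$. Oriented trees are regarded as spaces through their Hasse diagrams.

For a stable $\infty$-category $\mathcal C$, put $\mathcal C^X=\operatorname{Fun}(X,\mathcal C)$, and let $h$ denote passage to the homotopy category. Evaluation at $x$ has a left adjoint $B\mapsto P_x\otimes B$. This diagram has value $B$ on the closure of $x$ and value $0$ elsewhere.

**Lemma 2.1.** *The diagrams $P_x\otimes B$ generate $\mathcal C^X$ under shifts and cones.*

*Proof.* Let $A$ vanish outside a non-empty closed set $Z$, and let $x$ be a source of $Z$. The cone of $P_x\otimes A(x)\to A$ vanishes outside the closed set $Z\setminus\{x\}$. Now use induction. ∎

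For an $E_\infty$-ring $R$, put $\mathcal P_R(X)=\operatorname{Perf}(R)^X$ and $P_x=P_x\otimes R$. If $R$ is $\mathbb Z$ or a field, then $h\mathcal P_R(X)=D^b(RX)$. By Lemma 2.1, the mapping spectra $\operatorname{map}(M,N)$ are perfect $R$-modules and commute with base change. We write $\operatorname{end}(M)=\operatorname{map}(M,M)$.

### 2.2. C\*-algebras as diagrams

We use the following facts from [BEL, Theorems 1.3 and 1.4, Proposition 1.7] and [Bu23].

- KK-theory and E-theory of separable C\*-algebras are the homotopy categories of stable $\infty$-categories $\mathbf{KK}$ and $\mathbf E$.
- Semi-split extensions give fibre sequences in $\mathbf{KK}$, and all extensions do so in $\mathbf E$.
- The maximal tensor product induces bi-exact symmetric monoidal structures. In both cases the unit $\mathbb C$ has endomorphism ring $KU$.

Thus the thick subcategory generated by $\mathbb C$ is $\operatorname{Perf}(KU)$, which acts on both categories. Countable C\*-direct sums are coproducts, since this holds in the homotopy categories.

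The next proposition is a variant of the results in [Be14, Bu26], and its proof follows Bentmann's.

**Proposition 2.2.** *The assignment $\Theta(A)(x)=A(U_x)$ induces triangulated equivalences*
$$\mathfrak{KK}(X)_{\mathrm{loc}}\simeq h(\mathbf{KK}^X),\qquad \mathfrak E(X)\simeq h(\mathbf E^X).$$
*The bootstrap categories correspond to the diagrams with values in the bootstrap class.*

*Proof.* Equivalences and fibre sequences of diagrams are detected pointwise. Hence $\Theta$ is homotopy-invariant, stable and split-exact, and it is half-exact in the case of E-theory. It descends to $\mathfrak{KK}(X)$ and $\mathfrak E(X)$ by their universal properties [MN09, Theorem 3.7], [DM, Theorem 2.25]. It is triangulated and preserves countable coproducts, because evaluation at $U_x$ commutes with suspensions, mapping cones and direct sums.

Let $i_xB$ be the algebra $B$ placed over $x$, so that $\Theta(i_xB)=P_x\otimes B$. On C\*-algebras, $i_x$ is left adjoint to evaluation at $U_x$. Both functors descend to KK-theory and E-theory, together with the unit and counit. Therefore $\Theta$ is bijective on morphisms out of $i_xB$.

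The objects $i_xB$ generate $\mathfrak{KK}(X)_{\mathrm{loc}}$ as a triangulated category [MN09, Proposition 4.7]. They also generate $\mathfrak E(X)$, since a maximal chain of open sets filters any $A$ with subquotients $i_xA(\{x\})$. So $\Theta$ is fully faithful, and it is essentially surjective by Lemma 2.1.

The bootstrap categories are the localizing subcategories generated by the $i_x\mathbb C$. The last assertion follows from Lemma 2.1 applied to the bootstrap class. ∎

In particular, the finite objects of $\mathcal B(X)$ form $h\mathcal P_{KU}(X)$. Morphism groups between them are finitely generated.

**Lemma 2.3.** *A triangulated equivalence $\mathcal B(X)\simeq\mathcal B(Y)$ preserves finite objects.*

*Proof.* Call $A$ compact if $\operatorname{Hom}(A,-)$ preserves countable coproducts. Finite objects are compact by Lemma 2.1, so it suffices to prove the converse.

Evaluation at $x$ has a right adjoint, which sends $B$ to the diagram equal to $B$ on $U_x$ and to $0$ elsewhere. This adjoint preserves coproducts. Hence $A(U_x)$ is compact in the ordinary bootstrap category whenever $A$ is compact. By the ordinary UCT, $A(U_x)$ is the homotopy colimit of a sequence of objects with finitely generated K-theory. Its identity factors through one of them, so its K-theory is finitely generated. ∎

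### 2.3. Kernels

A *kernel* from $Y$ to $X$ over $R$ is an object $T\in\mathcal P_R(Y^{\mathrm{op}}\times X)$. Put $T_y=T(y,-)$. If $\operatorname{Perf}(R)$ acts bi-exactly on $\mathcal C$, then the coend
$$\Phi_T(A)(x)=\int^{y}T(y,x)\otimes A(y)$$
is a finite colimit and defines an exact functor $\mathcal C^Y\to\mathcal C^X$. Convolution of kernels corresponds to composition, and the diagonal kernel $\Delta_Y\colon y\mapsto P_y$ gives the identity. An invertible kernel therefore induces an equivalence for every such $\mathcal C$.

By the Yoneda lemma, kernels are the same as $R$-linear exact functors $\mathcal P_R(Y)\to\mathcal P_R(X)$. So $T$ is invertible exactly when this functor is an equivalence. Invertible kernels over $\mathbb Z$ are the two-sided tilting complexes.

**Lemma 2.4.** *Let $R$ be connective. A kernel over $R$ is invertible if its base change to $\pi_0R$ is invertible.*

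*Proof.* Base change to $\pi_0R$ is conservative on perfect modules, as one sees from the lowest non-zero homotopy group. Both $\Phi_T$ and its right adjoint $N\mapsto(y\mapsto\operatorname{map}(T_y,N))$ commute with base change. Hence the unit and counit are equivalences. ∎

Let $\Lambda$ be $\mathbb Z$ or $\mathbb Q$. We call $(T_y)_{y\in Y}$ a *tilting family* in $\mathcal P_\Lambda(X)$ if:

- $\operatorname{map}(T_y,T_{y'})$ is $\Lambda$ when $y'\to y$, and $0$ otherwise;
- these modules have generators that are closed under composition;
- no non-zero $N$ has $\operatorname{map}(T_y,N)=0$ for all $y$.

**Lemma 2.5.** *Every tilting family comes from an invertible kernel. In particular, an invertible kernel exists if $D^b(\Lambda Y)\simeq D^b(\Lambda X)$.*

*Proof.* The mapping spaces between the $T_y$ are discrete, so the generators define a functor $Y^{\mathrm{op}}\to\mathcal P_\Lambda(X)$. The resulting $\Phi_T$ is fully faithful by Lemma 2.1, and its right adjoint is conservative. For the last assertion, take the images of the $P_y$. ∎

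**Example 2.6.** The spaces $W^{\mathsf o}$ and $W^{\mathsf c}$ of [Has] are built from order-preserving maps $\theta_j\colon K\to L_j$. One adds to $K\amalg\coprod_jL_j$ the arrows $x\to\theta_j(x)$ or $\theta_j(x)\to x$, respectively. For $B=(B_j)\in\prod_j\mathcal C^{L_j}$, put $\theta^*B=\bigoplus_j\theta_j^*B_j$.

A diagram on $W^{\mathsf o}$ is a triple $(A,B,A\to\theta^*B)$ with $A\in\mathcal C^K$. A diagram on $W^{\mathsf c}$ is a triple $(A,B,\theta^*B\to A)$. Taking cofibres and fibres gives inverse equivalences; this is the construction of [DJW]. Applied to finite spectra, it gives an invertible kernel over the sphere spectrum. Its base change to $\mathbb Z$ satisfies condition (b) of Theorem A.

Similarly, let $x$ be a sink of a finite acyclic quiver $Q$, and let $\sigma_xQ$ be obtained by reversing the arrows at $x$. There is an equivalence $s_x\colon\mathcal C^Q\to\mathcal C^{\sigma_xQ}$, natural in $\mathcal C$ [GS, DJW]. It changes only the value at $x$, where
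$$(s_xA)(x)=\operatorname{fib}\Bigl(\bigoplus_yA(y)\to A(x)\Bigr).\tag{2.1}$$
The sum runs over the arrows $y\to x$ of the quiver.

## 3. Lifting of derived equivalences

In this section, we decide when an invertible kernel over $\mathbb Z$ lifts to a connective ring spectrum, and we deduce Theorem A.

### 3.1. Deformations of diagrams

Let $R$ be a connective $E_\infty$-ring, with $\Lambda=\pi_0R$ and $R_n=\tau_{\le n}R$. We need two standard facts.

- For $n\ge1$, there is a pullback description $R_n\simeq R_{n-1}\times_{\Lambda\oplus\Sigma^{n+1}\pi_nR}\Lambda$ of rings over $\Lambda$, where $\oplus$ denotes the trivial square-zero extension [HA, §7.4.1].
- The functor $\operatorname{Perf}$ preserves pullbacks of connective $E_\infty$-rings along maps surjective on $\pi_0$, and $\operatorname{Perf}(R)\simeq\lim_n\operatorname{Perf}(R_n)$ [SAG, §§16.2 and 19.2].

The second fact passes to diagram categories. For $M\in\mathcal P_\Lambda(Z)$ and a connective ring $A$ with a map to $\Lambda$, let $\operatorname{Def}_M(A)$ be the fibre over $M$ of the map of maximal subgroupoids $\mathcal P_A(Z)^\simeq\to\mathcal P_\Lambda(Z)^\simeq$. Then $\operatorname{Def}_M(R)\simeq\lim_n\operatorname{Def}_M(R_n)$, and there are fibre sequences
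$$\operatorname{Def}_M(R_n)\to\operatorname{Def}_M(R_{n-1})\to\operatorname{Def}_M(\Lambda\oplus\Sigma^{n+1}\pi_nR).\tag{3.1}$$

For a connective $\Lambda$-module $N$, the identity $\Lambda\oplus N\simeq\Lambda\times_{\Lambda\oplus\Sigma N}\Lambda$ gives
$$\operatorname{Def}_M(\Lambda\oplus N)\simeq\Omega\operatorname{Def}_M(\Lambda\oplus\Sigma N)\simeq\Omega^\infty(\operatorname{end}(M)\otimes_\Lambda\Sigma N).\tag{3.2}$$
Indeed, the loop space consists of the endomorphisms of the trivial deformation that reduce to the identity, all of which are invertible.

**Lemma 3.1.** *Let $T$ be an invertible kernel from $Y$ to $X$ over $\mathbb Z$, and put $M=\Phi_T(\underline{\mathbb Z})$. The functor $T'\mapsto\Phi_{T'}(\underline{\mathbb Z})$ induces an equivalence*
$$\operatorname{end}(T)\simeq\operatorname{end}(M)\simeq C^*(Y;\mathbb Z).$$
*Moreover, $H^*(X;\mathbb Z)\cong H^*(Y;\mathbb Z)$.*

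*Proof.* Composing with the inverse of $T$ reduces the first assertion to $T=\Delta_Y$. The set $Z=\{(y,y')\mid y\to y'\}$ is closed in $Y^{\mathrm{op}}\times Y$, so extension by zero $j_!$ from $Z$ is fully faithful. The second projection $\pi\colon Z\to Y$ is a weak equivalence, since $Z$ is the twisted arrow category of $Y$.

We have $\Delta_Y=j_!\pi^*\underline{\mathbb Z}$. Thus $j_!\pi^*$ induces an equivalence from $\operatorname{end}(\underline{\mathbb Z})=C^*(Y;\mathbb Z)$ to $\operatorname{end}(\Delta_Y)$. The kernel $j_!\pi^*L$ acts by pointwise tensor product with $L$, so it sends $\underline{\mathbb Z}$ to $L$. The map in the statement is therefore a left inverse of an equivalence.

Composing on the other side gives $\operatorname{end}(T)\simeq\operatorname{end}(\Delta_X)\simeq C^*(X;\mathbb Z)$, which proves the last assertion. ∎

**Theorem 3.2.** *Let $T$ and $M$ be as in Lemma 3.1, and let $R$ be a connective $E_\infty$-ring with $\pi_0R=\mathbb Z$.*

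1. *$T$ lifts to an invertible kernel over $R$ if and only if $M$ lifts to $\mathcal P_R(X)$.*
2. *Such lifts exist if $H^{n+2}(Y;\pi_nR)$ is torsion-free for all $n\ge1$.*

*Proof.* (1) Evaluating kernels on the constant diagram commutes with base change. It therefore defines a map $\operatorname{Def}_T(A)\to\operatorname{Def}_M(A)$, natural in $A$. By (3.2) and Lemma 3.1, this is an equivalence for $A=\mathbb Z\oplus N$. By (3.1) and induction, it is an equivalence for each $R_n$, and hence for $R$. Every lift of $T$ is invertible by Lemma 2.4.

(2) It suffices to show that every $M'\in\operatorname{Def}_M(R_{n-1})$ lifts to $R_n$. By (3.1), (3.2) and Lemma 3.1, the obstruction is a class
$$o(M')\in H^{n+2}(Y;\pi_nR).$$
We prove that it is torsion. Put $A_n=R_n\otimes\mathbb Q$. Rationalizing the pullback description of $R_n$ shows that the rational image of $o(M')$ is the obstruction to lifting $M'\otimes\mathbb Q$ to $A_n$.

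The rings $A_n$ form a tower of $\mathbb Q$-algebras. Hence $T\otimes\mathbb Q$ induces compatible equivalences $\mathcal P_{A_n}(Y)\simeq\mathcal P_{A_n}(X)$. Consequently,
$$\operatorname{Def}_{M\otimes\mathbb Q}(A_n)\simeq\operatorname{Def}_{\underline{\mathbb Q}}(A_n)\simeq\operatorname{Map}(|Y|,BSL_1A_n),$$
compatibly in $n$. The second equivalence holds because a deformation of $\underline{\mathbb Q}$ has free values of rank one and invertible transition maps.

Now $BSL_1A_n$ is a connected infinite loop space with rational homotopy groups. It is thus a product of Eilenberg–MacLane spaces, and its Postnikov truncation $BSL_1A_n\to BSL_1A_{n-1}$ has a section. So $M'\otimes\mathbb Q$ lifts. The class $o(M')$ is therefore torsion, and it vanishes by assumption. ∎

For the sphere spectrum, this gives the following. If $H^m(X;\mathbb Z)=0$ for $m\ge3$, then $D^b(\mathbb ZX)\simeq D^b(\mathbb ZY)$ implies $\mathcal C^X\simeq\mathcal C^Y$ for every stable $\infty$-category $\mathcal C$.

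### 3.2. Application to bivariant K-theory

**Theorem 3.3.** *In Theorem A, condition (a) implies condition (b), and condition (b) implies the four stated equivalences.*

*Proof.* Apply Theorem 3.2 to $ku=\tau_{\ge0}KU$. Its homotopy groups are $\mathbb Z$ in non-negative even degrees and $0$ otherwise. Together with Lemma 3.1, this shows that (a) implies (b).

Under (b), we obtain an invertible kernel over $ku$, and then one over $KU$ by base change. It induces equivalences $\mathbf{KK}^Y\simeq\mathbf{KK}^X$ and $\mathbf E^Y\simeq\mathbf E^X$. These functors and their inverses are built from finite colimits and tensor products with perfect $KU$-modules. They therefore preserve diagrams with values in the bootstrap class. Proposition 2.2 finishes the proof. ∎

**Example 3.4.** Let $X$ consist of the seven points and seven lines of the Fano plane, with an arrow from each point to each line through it. Let $Y$ be obtained by reversing the three arrows at one line. Both quivers have at most one path between any two vertices. By (2.1) and Theorem A, their categories of bivariant K-theory are equivalent. The spaces are not homeomorphic, since only $Y$ contains a three-point chain.

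However, $X$ admits no non-trivial reflection in the sense of [Has]. Suppose that $X=W^{\mathsf c}$, with $K\neq\emptyset$ and at least one $L_j$. Then $K$ consists of lines, each having exactly one point in each $L_j$. So the $L_j$ colour the points with three colours, and every line outside $K$ has only one colour. Each colour class is then a point or a line. Two lines always meet, so the classes cover at most five points, a contradiction. The case $X=W^{\mathsf o}$ follows by duality.

### 3.3. A derived equivalence that does not lift

**Proposition 3.5.** *There is an invertible kernel over $\mathbb Z$ between finite $T_0$-spaces that does not lift to $ku$.*

*Proof.* We apply Koszul duality in a family. Let $\Pi=(\mathbb Z/2)^2$. Let $Z$ be the face poset of a triangulation of $\mathbb{RP}^2\times\mathbb{RP}^2$, and let $\widetilde Z$ be that of its universal cover.

Let $C$ and $C'$ be the cubes of subsets of $\Pi$ and of $\{1,2,3,4\}$, with inclusions as arrows and with initial objects $a$ and $b$. Form a poset $D$ by identifying their terminal objects to a point $c$ and adding a point $d$ with arrows $a\to d\leftarrow b$. The group $\Pi$ acts on $C$ by translation and trivially elsewhere. Put
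$$X=(\widetilde Z\times D)/\Pi,\qquad Y=(\widetilde Z\times D^{\mathrm{op}})/\Pi.$$

*Construction of the kernel.* Put $r(I)=|I|$ on both cubes and $r(d)=1$. Let $S_f$ be $\mathbb Z$ concentrated at $f\in D$. Let $T_{[z,f]}$ be the direct image of $P_z\boxtimes\Sigma^{r(f)}S_f$ under the covering $\widetilde Z\times D\to X$. These objects generate $\mathcal P_{\mathbb Z}(X)$.

The complex $\operatorname{map}(S_f,S_g)$ vanishes unless $f\to g$. In that case it can be computed on the interval from $f$ to $g$, which is a cube. For $I\subset J$, the Künneth formula gives
$$\operatorname{Ext}^{|J\setminus I|}(S_I,S_J)=\det\mathbb Z^{J\setminus I}.$$
The other Ext groups vanish, and composition is the exterior product. So the $T_y$ have the mapping complexes required of a tilting family.

For $z\in\widetilde Z$ and $I\subset\Pi$, choose generators of $\det\mathbb Z^I$ equivariantly. This is possible because $\Pi$ acts freely on $\widetilde Z$. For $I=\emptyset$ and $I=\Pi$, take them independent of $z$; this is possible because translations of $\Pi$ are even permutations. Their ratios give generators of the morphism groups over $C$ that are closed under composition. Over $C'$ and over the two arrows to $d$, make such choices independently of $z$. The choices agree on overlaps, and every chain of $D$ lies in one of these four pieces. Lemma 2.5 now gives an invertible kernel $T$.

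*Non-existence of a lift.* Suppose that $\widetilde T$ is a lift to $ku$. For $f\in\{a,b,c,d\}$, let $\iota_f$ be extension by zero from $Z\times\{f\}\subset X$. Base change is conservative, so $\widetilde T_{(z,f)}=\iota_fH_f(z)$ for a kernel $H_f$ from $Z$ to $Z$. This kernel lifts $\Sigma^{r(f)}\Delta_Z$ and is therefore invertible.

Let $V=|\widetilde Z|\times_\Pi\mathbb R^\Pi$. The right adjoint $\iota_a^!$ is computed over each $z$ as the fibre of $N(a)\to\lim_{a\to f,\,f\ne a}N(f)$. The proper non-empty subsets of $\Pi$ triangulate the unit sphere of the reduced regular representation. It follows that $\iota_a^!\iota_c\simeq\Omega^V$, the fibrewise loop functor of $V$. Likewise, $\iota_b^!\iota_c\simeq\Omega^4$ and $\iota_a^!\iota_d\simeq\Omega\simeq\iota_b^!\iota_d$.

The structure maps of $\widetilde T$ now give maps of kernels
$$\Omega^VH_c\leftarrow H_a\to\Omega H_d\leftarrow H_b\to\Omega^4H_c.$$
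They are equivalences, since they become so over $\mathbb Z$. As $H_c$ is invertible, $\Omega^V\underline{ku}\simeq\Omega^4\underline{ku}$. Hence $V$ has a Thom class in $ku$.

The first $k$-invariant of $ku$ reduces to $Sq^3$ modulo $2$, so $w_3(V)=0$. But $w(V)=(1+s)(1+t)(1+s+t)$ in $\mathbb F_2[s,t]/(s^3,t^3)$, and thus $w_3(V)=s^2t+st^2\ne0$. ∎

## 4. Recovering derived equivalences from bootstrap categories

In this section, we prove Theorem B by removing Bott periodicity from the rationalized bootstrap category.

### 4.1. Rational derived equivalences

We identify $KU_{\mathbb Q}$ with the commutative dg algebra $\mathbb Q[\beta^{\pm1}]$, where $|\beta|=2$. Put $\mathcal D_2(X)=h\mathcal P_{KU_{\mathbb Q}}(X)$. Base change $\phi\colon D^b(\mathbb QX)\to\mathcal D_2(X)$ reduces the grading modulo $2$, and
$$\operatorname{Hom}(\phi M,\phi N)=\bigoplus_{n\in\mathbb Z}\operatorname{Hom}(M,\Sigma^{2n}N),\tag{4.1}$$
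compatibly with composition.

The next lemma is an instance of the principle that rigid objects are gradable; compare [AO]. For Dynkin quivers, Fu [Fu, Theorem 4.3] showed that the periodic derived category determines the derived category.

**Lemma 4.1.** *If $T\in\mathcal D_2(X)$ satisfies $\operatorname{End}(T)=\mathbb Q$ and $\operatorname{Hom}(T,\Sigma T)=0$, then $T$ lies in the essential image of $\phi$.*

*Proof.* By Lemma 2.1, $T$ is represented by a cofibrant $\mathbb Z/2$-graded complex $(P,d)$ of finitely generated projective $\mathbb QX$-modules. The map $d$ is an odd cycle in the endomorphism complex. So $d=ud-du$ for an even module endomorphism $u$.

Over $\overline{\mathbb Q}$, let $P_{\lambda,\epsilon}$ be the generalized $\lambda$-eigenspace of $u$ in parity $\epsilon$. Then $dP_{\lambda,\epsilon}\subset P_{\lambda+1,\epsilon+1}$. The complex therefore splits into summands indexed by the cosets of $\mathbb Z(1,1)$ in $\overline{\mathbb Q}\times\mathbb Z/2$.

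Since $\operatorname{End}(T)=\mathbb Q$, exactly one summand is not contractible. Its coset is Galois invariant. For $(\lambda,\epsilon)$ in this coset, all conjugates of $\lambda$ differ from $\lambda$ by integers, and averaging them shows that $\lambda\in\mathbb Q$. So this summand is defined over $\mathbb Q$, and its eigenspaces give the required $\mathbb Z$-grading. ∎

**Theorem 4.2.** *If $\mathcal B(X)\simeq\mathcal B(Y)$ as triangulated categories and one of the spaces has $H^1(-;\mathbb Z)=0$, then $D^b(\mathbb QX)\simeq D^b(\mathbb QY)$.*

*Proof.* We may assume that $H^1(Y;\mathbb Z)=0$. The images of the $P_y$ in $\mathcal B(X)$ are finite by Lemma 2.3. By Lemma 4.1, their rationalizations have the form $\phi T_y$, and these objects generate $\mathcal D_2(X)$.

For $y'\to y$, the space $\operatorname{Hom}(\phi T_y,\phi T_{y'})$ is one-dimensional. Its canonical generator therefore lies in a single summand $n(y,y')$ of (4.1). The generators are closed under composition, so $n$ is an integral $1$-cocycle on $|Y|$. Write $n(y,y')=m(y')-m(y)$. By (4.1), the objects $\Sigma^{2m(y)}T_y$ form a tilting family. Apply Lemma 2.5. ∎

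### 4.2. The case of trees

A *lattice* over a quiver is a representation by free abelian groups of finite rank. It is *exceptional* if its endomorphism complex is $\mathbb Z$.

**Lemma 4.3.** *Let $Q$ be an oriented tree and $M\in\mathcal P_{\mathbb Z}(Q)$. If $M\otimes\mathbb F_p$ is indecomposable for every prime $p$, then $M$ is a shift of a lattice.*

*Proof.* As $\mathbb F_pQ$ is hereditary, $M\otimes\mathbb F_p$ has homology in only one degree. Any $p$-torsion in the homology of $M$ would contribute to two consecutive degrees. So the homology of $M$ is torsion-free, and it then lies in one degree. ∎

We use the following theorems on finite acyclic quivers.

- Every rational representation $V$ with $\operatorname{end}(V)=\mathbb Q$ is the rationalization of an exceptional lattice. The groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between exceptional lattices are free abelian, and higher Ext groups vanish [CB96].
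- Over an algebraically closed field, an exceptional sequence with as many members as there are vertices generates the derived category [CB93].
- Quivers that are derived equivalent over an algebraically closed field differ by reflections, up to isomorphism [Hap].

**Theorem 4.4.** *Let $X$ be an oriented tree and $Y$ a finite $T_0$-space. The following are equivalent:*

1. *$\mathcal B(X)\simeq\mathcal B(Y)$;*
2. *$D^b(\mathbb QX)\simeq D^b(\mathbb QY)$;*
3. *$D^b(\mathbb ZX)\simeq D^b(\mathbb ZY)$.*

*If $Y$ is also an oriented tree, they hold exactly when the underlying trees are isomorphic.*

*Proof.* Theorems 3.3 and 4.2 give (3)⇒(1)⇒(2).

Assume (2). Comparing Grothendieck groups shows that $X$ and $Y$ have equally many points. The images of the $P_y$ in $D^b(\mathbb QX)$ are indecomposable, hence shifts of representations. So they have the form $T_y\otimes\mathbb Q$ for shifted exceptional lattices $T_y$. By freeness, $\operatorname{map}(T_y,T_{y'})$ is $\mathbb Z$ if $y'\to y$, and $0$ otherwise. Choose its generator $e_{y,y'}$ to be a positive multiple of the canonical rational generator.

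For distinct $y''\to y'\to y$, we have $e_{y',y''}e_{y,y'}=k\,e_{y,y''}$ with $k$ a positive integer. The cone $C$ of $e_{y,y'}$ satisfies $\operatorname{map}(T_y,C)=0$ and $\operatorname{map}(T_{y'},C)=\mathbb Z$, so $\operatorname{end}(C)=\mathbb Z$. By Lemma 4.3, $C$ is a shifted exceptional lattice. Thus $\operatorname{map}(C,T_{y''})\simeq\Sigma^{-1}\mathbb Z/k$ has torsion-free homology, and $k=1$.

For each $p$, the objects $T_y\otimes\overline{\mathbb F}_p$ form, up to shifts and order, an exceptional sequence of full length. An object right orthogonal to all $T_y$ therefore vanishes modulo every prime, and so is zero. Hence $(T_y)$ is a tilting family, and (3) follows.

The last assertion follows from [Hap] and from the fact that any two orientations of a tree are related by reflections [BGP]. ∎

## 5. Application of derived equivalences to the universal coefficient theorem

In this section, we prove Theorem C. Dynkin diagrams are always of type ADE. Put $\mathcal N=\mathrm{KK}_*(X;G,G)$. We say that $F=F_G$ *satisfies the UCT* if there are natural exact sequences
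$$0\to\operatorname{Ext}^1_{\mathcal N}(F\Sigma A,FB)\to\mathrm{KK}_0(X;A,B)\xrightarrow{F}\operatorname{Hom}_{\mathcal N}(FA,FB)\to0\tag{5.1}$$
for all $A,B\in\mathcal B(X)$.

### 5.1. Root objects

Fix a Dynkin diagram, and let $Q$ range over its orientations. The classical reflection functor $\sigma_x^+$ is given by (2.1) with a kernel in place of the fibre. We recall the following from [BGP], over any field.

- Some composite of reflections at sinks annihilates every finite-dimensional representation. It then annihilates every representation, since it commutes with filtered colimits.
- The indecomposable representations correspond to the positive roots. Each is carried by reflections at sinks to the simple representation at a sink.

A *root object* of $\mathcal B(Q)$ is an object obtained from some $P_y\in\mathcal B(Q')$ by shifts and functors $s_x^{\pm1}$. Call $A\in\mathcal B(Q)$ *free* if $\mathrm{KK}_*(Q;G,A)$ is a free abelian group for every root object $G$. Freeness passes to direct summands and is preserved by reflections.

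**Lemma 5.1.** *Root objects are free. Their isomorphism classes correspond bijectively to the roots via*
$$\dim G=\bigl(\operatorname{rank}\mathrm K_0(G(y))-\operatorname{rank}\mathrm K_1(G(y))\bigr)_y.$$

*Proof.* Performing the defining reflections over $ku$ shows that a root object $G$ comes from some $\widetilde G\in\mathcal P_{ku}(Q)$ with $\operatorname{end}(\widetilde G)=ku$. By Lemma 4.3, $\widetilde G\otimes_{ku}\mathbb Z$ is a lattice placed in one degree $n$. Each $\widetilde G(y)$ is then a finite sum of copies of $\Sigma^nku$. So the groups $\mathrm K_*(G(y))$ are free and all lie in the same parity.

Given two root objects, transport the first to some $P_y$. The morphism group becomes the K-theory at $y$ of a root object, which is free.

Reflections at vertices other than $y$ commute with evaluation at $y$, and so preserve $P_y$. They suffice to make $y$ a sink: follow an admissible ordering of the vertices and stop before $y$. Hence every root object can be transported to $P_y$ with $y$ a sink, whose dimension vector is a simple root. By the first paragraph, this is the only root object with that dimension vector.

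Finally, $s_x$ acts on dimension vectors by the simple reflection at $x$, and $\Sigma$ acts by $-1$. So $\dim$ is injective and takes values in the roots. Every root occurs by the second fact recalled above. ∎

**Lemma 5.2.** *Every free object is a countable direct sum of root objects.*

*Proof.* Let $A$ be free and let $x$ be a sink. Put $c_xA=\Sigma(s_xA)(x)$, the cofibre of $\bigoplus_yA(y)\to A(x)$. The functor $P_x\otimes-$ is left adjoint to evaluation at $x$ and right adjoint to $c_x$. We obtain maps
$$P_x\otimes A(x)\to A\to P_x\otimes c_xA,$$
whose composite is induced by the canonical map $u\colon A(x)\to c_xA$.

The group $\mathrm K_*(c_xA)$ is free because $s_xA$ is free. The cokernel of $\mathrm K_*(u)$ embeds in $\bigoplus_y\mathrm K_{*-1}(A(y))$, so it is also free. Hence the image $I$ of $\mathrm K_*(u)$ is a free direct summand.

Let $B$ be a sum of shifts of $\mathbb C$ with K-theory $I$. A section of $\mathrm K_*(A(x))\to I$ and a retraction $\mathrm K_*(c_xA)\to I$ give maps $B\to A(x)$ and $c_xA\to B$. Their composite through $u$ is invertible. Thus
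$$A\cong(P_x\otimes B)\oplus A',$$
where $\mathrm K_*(u)$ vanishes for $A'$. The long exact sequence of (2.1) now gives
$$\mathrm K_*(s_xA')\cong\sigma_x^+\mathrm K_*(A')\cong\sigma_x^+\mathrm K_*(A)$$
as representations, and $s_xA'$ is again free.

Repeat this along a sequence of sinks whose reflections annihilate all rational representations. The final remainder has free K-groups that vanish rationally, so it is zero. Transporting the summands back proves the lemma. ∎

**Theorem 5.3.** *Let $G$ be the direct sum of the root objects belonging to the positive roots. Then $F_G$ satisfies the UCT on $\mathcal B(Q)$.*

*Proof.* Write $F=F_G$. Given $A$, choose a countable sum $A_0$ of root objects and a map $A_0\to A$ that is surjective under $F$. Complete it to a triangle $A_1\to A_0\to A\to\Sigma A_1$.

The group $FA_1$ embeds in $FA_0$, which is free abelian by Lemma 5.1. Every root object is a shift of a summand of $G$, so $A_1$ is free. By Lemma 5.2, it is a sum of root objects. Therefore $0\to FA_1\to FA_0\to FA\to0$ is a projective resolution, and $\mathrm{KK}_0(Q;A_i,B)=\operatorname{Hom}_{\mathcal N}(FA_i,FB)$. Applying $\mathrm{KK}_*(Q;-,B)$ to the triangle gives (5.1). ∎

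### 5.2. Spaces of finite type

We say that $X$ has *finite type* if $\mathcal D_2(X)$ has only finitely many isomorphism classes of indecomposable objects.

The next proof uses an idea from [MN12, Theorem 4.10]: a non-zero composite of two morphisms killed by an invariant obstructs its completeness. We take one of the two to be a Bockstein map.

**Lemma 5.4.** *If a finite invariant $F=F_G$ distinguishes the finite objects of $\mathcal B(X)$, then $X$ has finite type.*

*Proof.* Let $A$ be finite. Choose a triangle $A_0\to A\xrightarrow{g}B\to\Sigma A_0$, where $A_0$ is a finite sum of shifts of $G$ and $Fg=0$. We claim that $g$ has finite order.

Suppose not. Since the groups involved are finitely generated, there is a prime $p$ such that $FA$ has no $p$-torsion and $g$ is not divisible by $p$. Form a triangle
$$A'\xrightarrow{\partial}A\xrightarrow{p}A\to\Sigma A'.$$
Then $F\partial=0$ and $g\partial\ne0$. Let $C$ be the cone of $g\partial$. The pair $(\mathrm{id}_{A'},g)$ extends to a morphism of triangles with third component $v\colon A\to C$. As $Fg=0$, the map $Fv$ factors through $FA/p=F\Sigma A'$. It therefore splits
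$$0\to FB\to FC\to F\Sigma A'\to0.$$
Hence $FC\cong F(B\oplus\Sigma A')$.

On the other hand, $H=\mathrm{KK}_*(X;A',-)$ takes finite objects to finite groups, and $H(g\partial)\ne0$. The six-term exact sequence gives $|HC|<|H(B\oplus\Sigma A')|$. So $C\not\cong B\oplus\Sigma A'$, a contradiction.

It follows that $A\otimes\mathbb Q$ is a summand of $A_0\otimes\mathbb Q$. By Lemma 2.1 and clearing denominators, every object of $\mathcal D_2(X)$ has the form $A\otimes\mathbb Q$. This category is idempotent complete with finite-dimensional morphism spaces, so it is Krull–Schmidt. Every indecomposable object is therefore a summand of $(G\oplus\Sigma G)\otimes\mathbb Q$. ∎

The next proposition is algebraic. For related results over fields, see Barot and de la Peña [BP]. The induction step uses one-point extensions, as in Barot and Lenzing [BL].

**Proposition 5.5.** *For connected $X$, the following are equivalent:*

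1. *$q_X$ is positive definite;*
2. *$X$ has finite type;*
3. *$D^b(\mathbb ZX)\simeq D^b(\mathbb ZQ)$ for an oriented Dynkin diagram $Q$.*

*Proof.* The form $q_X$ is the Euler form in the basis $[P_x]$. So (1) is invariant under integral derived equivalence, and so is (2), by base change of a kernel. Both properties pass to subposets; for (2), use that left Kan extension is fully faithful.

A *crown* is a poset whose comparability graph is a cycle of length at least four. Its arrows alternate in direction. If $X$ is an oriented tree or a crown, then $\mathbb QX$ is a path algebra, and (4.1) shows that $\phi$ is fully faithful on representations. By Gabriel's theorem [BGP], both (1) and (2) fail for crowns and for non-Dynkin trees.

For a Dynkin tree, (1) is classical. Property (2) follows from Theorem 5.3 and Lemma 5.4, since an invariant satisfying (5.1) is complete; see the proof of Theorem 5.6. Thus (3) implies (1) and (2).

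Assume (1) or (2), and argue by induction on the number of points. Choose a source $x$. Let $X_i$ be the components of $X\setminus\{x\}$, and put $N_i=\{y\in X_i\mid x\to y\}$. Each $N_i$ is non-empty and closed.

We claim that $N_i$ is connected. Otherwise, take a shortest path in the comparability graph of $X_i$ joining two different components of $N_i$. It has no chords, has length at least two, and has no interior vertex in $N_i$. Together with $x$ it forms a crown in $X$, which is impossible.

Let $M_i$ be the constant diagram $\mathbb Z$ on $N_i$, extended by zero to $X_i$. It is indecomposable modulo every prime. By induction, there is a $\mathbb Z$-linear equivalence $\mathcal P_{\mathbb Z}(X_i)\simeq\mathcal P_{\mathbb Z}(Q_i)$ with $Q_i$ Dynkin. After composing with a shift and reflections, we may assume that $M_i\otimes\mathbb F_2$ goes to the simple representation at a sink $q_i$. By Lemma 4.3, $M_i$ then goes to $P_{q_i}$.

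A diagram on $X$ consists of a perfect complex $V$, diagrams $B_i$ on $X_i$, and a map
$$V\to\bigoplus_i\lim_{N_i}B_i=\bigoplus_i\operatorname{map}(M_i,B_i).$$
Under our equivalences, the target becomes the sum of the values at the $q_i$. Hence $\mathcal P_{\mathbb Z}(X)\simeq\mathcal P_{\mathbb Z}(Q)$, where $Q$ is the tree obtained by joining a new source to every $q_i$. This tree satisfies (1) or (2), so it is Dynkin. ∎

### 5.3. Classification by finite invariants

**Theorem 5.6.** *For a connected finite $T_0$-space, the four conditions of Theorem C are equivalent.*

*Proof.* Proposition 5.5 and Theorem 3.3 give (1)⇒(2). Theorem 5.3 and Lemma 2.3 give (2)⇒(3).

Assume (3). By (5.1), an isomorphism $FA\cong FB$ lifts to a morphism $A\to B$. Its cone $C$ has $FC=0$, so (5.1) gives $\mathrm{KK}_0(X;C,C)=0$. Hence the lift is invertible, and (4) holds.

Finally, Lemma 5.4 and Proposition 5.5 give (4)⇒(1). ∎

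**Corollary 5.7.** *Let $X$ be connected with $q_X$ positive definite, and let $F$ be the invariant obtained above. For separable, stable, nuclear, $\mathcal O_\infty$-stable, tight C\*-algebras $A,B$ over $X$ in $\mathcal B(X)$, every isomorphism $FA\cong FB$ is induced by an $X$-equivariant $*$-isomorphism.*

*Proof.* The preceding proof lifts the isomorphism to a $\mathrm{KK}(X)$-equivalence. Kirchberg's theorem [Ga, Theorem G] realizes every $\mathrm{KK}(X)$-equivalence between such algebras by an $X$-equivariant $*$-isomorphism. ∎
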